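\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LCT}{LCT}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
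\DeclareMathOperator{\coreg}{coreg}
\newcommand{\acoreg}{\widehat{\coreg}}

\title[Log discrepancies in bounded coregularity]
{On log discrepancies of pairs with fixed index and bounded coregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakamura proved that log discrepancies form a discrete set when the dimension,
the Gorenstein index and a finite set of exponents are fixed.
We show that the dimension may be unbounded, provided that the absolute
coregularity is bounded. In this setting we determine exactly which sets of
exponents in $[0,1]$ give the ACC for minimal log discrepancies in bounded
intervals. We also compute the set of log discrepancies in coregularity zero,
and in every coregularity for a single exponent.
\end{abstract}

\maketitle

\section{Introduction}

Minimal log discrepancies (mld's) measure the singularities that occur in the
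minimal model program. By a theorem of Shokurov \cite{Sho04}, flips terminate
if mld's are lower semi-continuous and satisfy the ascending chain condition
(ACC). The second property is the following conjecture, in which DCC means the
descending chain condition.

\begin{conj}[Shokurov]\label{conj:ACC}
Let $d$ be a positive integer and let $I\subset[0,1]$ satisfy the DCC.
Then the mld's at closed points of $d$-dimensional lc pairs with coefficients
in $I$ satisfy the ACC.
\end{conj}

Kawakita \cite{Kaw} proved that on a fixed pair, the log discrepancies of lc
$\R$-ideals with exponents in a finite set $I$ form a discrete set.
Nakamura \cite[Theorem 1.2]{Nak} allowed the variety to move. He proved the
discreteness of the set $B(d,r,I)$ of all $a_E(X,\fa)$, where $(X,\fa)$ is lc
of dimension $d$, $rK_X$ is Cartier, and the exponents of $\fa$ lie in $I$.
His method led to the uniform rational polytopes of Han, Liu and Shokurov
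\cite{HLS}, and his theorem was extended to generalized pairs in \cite{CGN}.
See \cite{CL} for recent work on bounded families. The dimension is fixed in all
of these results.

We replace the dimension by a smaller invariant, which goes back to Shokurov's
regularity \cite{Sho00} and was studied in \cite{Mor,FMP,FFMP}.
Let $(X,\Delta,\fa)$ be an lc triple and $x\in X$ a closed point. On a log
resolution, consider the strata cut out by the divisors of log discrepancy zero.
The least dimension of a stratum meeting the fiber over $x$ is the
\emph{coregularity} at $x$. The \emph{absolute coregularity}
$\acoreg_x(X,\Delta,\fa)$ is the least coregularity obtained by enlarging
$\Delta$ near $x$ while keeping the triple lc (Subsection \ref{ss:coreg}).

The absolute coregularity is at most $\dim X-1$, and it can stay bounded for klt
triples of arbitrarily large dimension. It is zero for toric pairs with
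principal monomial ideals, and it is subadditive under products. It is at most
$c\ge1$ if the triple stays lc after adding $\dim X-c$ general hyperplane
sections through $x$.

Let $\cP(c,r)$ be the class of lc germs $(x\in X,\Delta,\fa)$ \emph{of any
dimension} such that $r(K_X+\Delta)$ is Cartier and
$\acoreg_x(X,\Delta,\fa)\le c$. Set
\begin{align*}
\cB(c,r,I)&:=\{a_E(X,\Delta,\fa)\mid
 (x\in X,\Delta,\fa)\in\cP(c,r),\ \fa\in I,\ x\in \mathrm{c}_X(E)\},\\
\cA(c,r,I)&:=\{\mld_x(X,\Delta,\fa)\mid
 (x\in X,\Delta,\fa)\in\cP(c,r),\ \fa\in I\}.
\end{align*}
Then $\cA(c,r,I)\subset\cB(c,r,I)$ and $B(d,r,I)\subset\cB(d-1,r,I)$.
So our main theorem contains Nakamura's.

\begin{thm}\label{thm:main}
Let $c\ge0$ and $r\ge1$ be integers, and let $I\subset[0,\infty)$ be finite.
Then $\cB(c,r,I)$ is contained in a submonoid of $\R_{\ge0}$ generated by
$\dim_\Q\Span_\Q(I\cup\{1\})$ elements. In particular, it has only finitely
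many elements in each bounded interval.
\end{thm}

For infinite sets of exponents there is a dichotomy. Given $J\subset[0,1]$,
let $\Gamma_r(J)$ be the set of numbers in $[0,1]$ that are finite, possibly
empty, sums of elements of $J\cup\{1/r\}$. Let $\LCT_d(\Gamma)$ be the set of
thresholds $\lct(X,\Delta;M)$, where $(X,\Delta)$ is lc, $\dim X\le d$,
$\Delta\in\Gamma$, and $M\ne0$ is an effective $\Q$-Cartier Weil divisor.

\begin{thm}\label{thm:dcc}
Let $c\ge0$ and $r\ge1$ be integers, and let $I\subset[0,1]$ be a set
satisfying the DCC, with closure $\bar I$.
\begin{enumerate}
\item If no accumulation point of $I$ lies in $\LCT_{c+1}(\Gamma_r(\bar I))$,
then $\cB(c,r,I)\cap[0,a]$ satisfies the ACC for every $a$.
\item Otherwise, even the subset $\cA(c,r,I)$ is dense in $[0,\infty)$.
\end{enumerate}
\end{thm}

The DCC is already necessary on curves. Hence Theorem \ref{thm:dcc} decides,
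for all $c$, $r$ and $I\subset[0,1]$, whether $\cA(c,r,I)$ satisfies the ACC in
bounded intervals. In fixed dimension it gives the following.

\begin{cor}\label{cor:fixed}
Fix $d,r\ge1$ and a set $I\subset[0,1]$ satisfying the DCC. Suppose that no
accumulation point of $I$ lies in $\LCT_d(\Gamma_r(\bar I))$. Then the log
discrepancies of $d$-dimensional lc triples $(X,\Delta,\fa)$, with
$r(K_X+\Delta)$ Cartier and $\fa\in I$, satisfy the ACC in every bounded
interval.

The hypothesis holds for all $d$ and $r$ if $b_1+\dots+b_p$ is irrational
whenever $b_1,\dots,b_p\in\bar I$ and $b_1$ is an accumulation point of $I$.
\end{cor}

For example, $I$ may be any increasing sequence of rational numbers with an
irrational limit. Irrational accumulation points were considered on a fixed pair
in \cite{Kaw}. With the bound $\mld_x\le\dim X$ from the recent preprint
\cite{Lan}, the corollary gives the full ACC for the mld's of these triples.
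That bound is not used elsewhere in this paper.

In two cases we can compute the set in Theorem \ref{thm:main}.

\begin{thm}\label{thm:exact}
\begin{enumerate}
\item Let $b=(b_1,\dots,b_p)\in(0,1]^p$ and $I=\{b_1,\dots,b_p\}$.
Let $\Sigma\subset\R\times\R^p$ be the convex cone generated by the finitely
many vectors $(k/r,n)$ with $k\in\{0,\dots,r\}$, $n\in\Z_{\ge0}^p$ and
$n\cdot b\le k/r$. Then
\[
\cB(0,r,I)=\{A-m\cdot b\mid (A,m)\in\Sigma\cap(\tfrac1r\Z\times\Z^p)\}.
\]
\item Let $\alpha\in(0,1]$, and let $\lambda$ be the least element of
$\LCT_{c+1}(\Gamma_r(\emptyset))\cap[\alpha,1]$. Then
\[
\cB(c,r,\{\alpha\})=
\{A-m\alpha\mid A\in\tfrac1r\Z,\ m\in\Z_{\ge0},\ A\ge m\lambda\}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Neither $c$ nor $r$ can be left unbounded in Theorem \ref{thm:main}.
For irrational $\alpha>0$, the numbers
$\mld_0(\Af^n,(\fm_0^m)^\alpha)=n-m\alpha\ge0$ are dense in $[0,\infty)$.
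So are the mld's $n/m$ of the toric singularities $\frac1m(1,\dots,1)$ of
dimension $n\ge2$.

We do not settle Conjecture \ref{conj:ACC}, even for fixed index. The examples
in Theorem \ref{thm:dcc} (2) have unbounded dimension, and our arguments say
nothing about mld's in fixed dimension when the hypothesis of
Corollary \ref{cor:fixed} fails.
\end{rmk}

All of these results rest on a reduction to dimension $c+1$.
Let $\cT(d,r)$ be the class of families $(V,B_V(t))$, where
$B_V(t)=\Delta_V+\sum_jt_jD_{V,j}$, $V$ is a normal $\Q$-Gorenstein variety of
dimension at most $d$, and $r\Delta_V$ and the $D_{V,j}$ are effective
$\Q$-Cartier Weil divisors.

\begin{thm}\label{thm:reduction}
Let $(X,\Delta)$ be a log pair with $r\Delta$ integral. Let $D_1,\dots,D_p$ be
effective $\Q$-Cartier Weil divisors, and put $B(t)=\Delta+\sum_jt_jD_j$.
Let $b\in\R_{>0}^p$ and $b'\in\R_{\ge0}^p$. Suppose that $(X,B(b))$ is lc at
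$x$ with $\acoreg_x(X,B(b))\le c$, and that $(X,B(b'))$ is not lc at $x$.
Then some family in $\cT(c+1,r)$ is lc at a point $e$ of the segment $[b,b')$
and is not lc at $b'$.
\end{thm}

The closest earlier results are the ACC for lc thresholds of bounded
coregularity, due to Figueroa, Moraga and Peng \cite{FMP}, and the reduction to
finite coefficient sets for complements in \cite{FFMP}. Our induction by
adjunction on Mori fiber spaces follows \cite{HMX,Nak,FMP}. The use of an
anti-log canonical MMP on a dlt model comes from the theory of complements, as
in \cite{HLS,FFMP}. Theorem \ref{thm:reduction} allows $b'-b$ to have entries of
both signs, which is what irrational exponents require. It also assumes nothing
about the divisors at which log canonicity fails.

Section \ref{sec:pre} collects the results that we quote.
Theorem \ref{thm:reduction} is proved in Section \ref{sec:key} and applied to
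perturbations of exponents in Section \ref{sec:perturb}.
Section \ref{sec:main} contains the remaining proofs.

\subsection*{Notation and convention}
Varieties are quasi-projective over $\mathbb C$, and ideals are non-zero.
The notation $\Delta\in I$, or $\fa\in I$, means that the non-zero coefficients,
or exponents, belong to $I$. We put $[b,b'):=\{(1-s)b+sb'\mid 0\le s<1\}$.
The \emph{rational envelope} of $b\in\R^p$ is the smallest affine subspace
defined over $\Q$ that contains $b$.

\section{Preliminaries}\label{sec:pre}

\subsection{Log discrepancies and coregularity}\label{ss:coreg}
We follow the terminology of \cite{KM,Kol13}. A \emph{log pair} $(X,\Delta)$ has
$X$ normal, $\Delta\ge0$, and $K_X+\Delta$ $\R$-Cartier. A \emph{triple} has in
addition a formal product $\fa=\prod\fa_j^{b_j}$ of ideals with $b_j\ge0$.
For a prime divisor $E$ over $X$, with center $\mathrm{c}_X(E)$, we put
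\[
a_E(X,\Delta,\fa)=a_E(X,\Delta)-\sum_jb_j\ord_E\fa_j,
\]
where $a_E(X,\Delta)$ is the log discrepancy. For an lc triple, $\mld_x$ is the
minimum of $a_E$ over all $E$ with center $x$. Log discrepancies extend to
quasi-monomial valuations \cite{JM}.

Every lc pair $(Y,\Theta)$ has a \emph{dlt modification}. This is a projective
crepant birational morphism from a $\Q$-factorial dlt pair, all of whose
exceptional divisors have coefficient one \cite[Theorem 10.4]{Fuj}.

\begin{defi}
Let $Y\to Z$ be a projective contraction, $z\in Z$ a closed point, and
$(Y,\Theta,\fa)$ an lc triple. Put $\coreg_z(Y,\Theta,\fa):=\dim Y-k$, where $k$
is the largest rational rank of a quasi-monomial valuation of log discrepancy
zero whose center on $Z$ contains $z$. The trivial valuation is allowed.

For $x\in X$, using the identity contraction, put
\[
\acoreg_x(X,\Delta,\fa):=\min_G\coreg_x(X,\Delta+G,\fa).
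\]
Here $G$ runs over the effective $\R$-Cartier divisors near $x$ for which
$(X,\Delta+G,\fa)$ is lc near $x$.
\end{defi}

On a log resolution or a dlt modification, the valuations of log discrepancy
zero are the monomial valuations along the strata of the coefficient one part.
So $\coreg_z$ is the least dimension of a stratum meeting the fiber over $z$,
where the whole variety counts as a stratum. By definition it is invariant under
crepant birational maps over $Z$. Adding a Cartier divisor through $x$ up to its
lc threshold shows that $\acoreg_x\le\dim X-1$.

\begin{lem}\label{lem:strata}
Let $Y\to Z$ be a projective contraction and $(Y,\Theta)$ an lc pair with
$K_Y+\Theta\sim_{\R,Z}0$ and $\coreg_z(Y,\Theta)\le c$. Let $E$ be a component
of $\lfloor\Theta\rfloor$ meeting the fiber over $z$. Let $\nu:E^\nu\to E$ be
its normalization, and define $\Theta_{E^\nu}$ by adjunction. Then there is a
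closed point $y\in E^\nu$ such that
\[
\coreg_y(E^\nu,\Theta_{E^\nu})\le c\quad\text{and}\quad
\coreg_{\nu(y)}(Y,\Theta)\le c.
\]
\end{lem}

\begin{proof}
Take a dlt modification $(Y_1,\Theta_1)$. By \cite[Theorem 4.40]{Kol13}, the
strata that are minimal among those meeting the fiber over $z$ are birational to
each other. That theorem is stated for $\Q$-divisors. It applies here because
$\Theta_1$ can be replaced by a nearby rational dlt boundary which has the same
support and reduced part, and whose log canonical divisor is $\Q$-linearly
trivial over $Z$.

Thus the strict transform $E_1$ of $E$ contains a stratum $W$ with
$\dim W\le c$. It is also a stratum of the dlt pair induced on $E_1$, which is
crepant over $(E^\nu,\Theta_{E^\nu})$. Take $y$ in the image of $W$.
\end{proof}

\subsection{Minimal model programs}
Besides \cite{BCHM}, we use the following theorem. It is
\cite[Theorems 1.1 and 4.1]{Bir} for rational boundaries (see also \cite{HX}),
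and it extends to real boundaries by \cite[Theorem 1.1]{Has}.

\begin{thm}\label{thm:mmp}
Let $(Y,\Theta)$ be a $\Q$-factorial dlt pair, projective over $Z$, with
$K_Y+\Theta\sim_{\R,Z}0$. Let $0\le N\le\Theta$. Then there is a
$(K_Y+\Theta-N)$-MMP over $Z$ ending with a good minimal model or a Mori fiber
space.
\end{thm}

\subsection{Log canonical thresholds in fixed dimension}

\begin{thm}[{\cite[Theorems 1.1 and 1.11]{HMX}}]\label{thm:hmx}
Fix $d,r\ge1$.
\begin{enumerate}
\item The thresholds $\lct(X,\Delta;M)$ with $\dim X\le d$ satisfy the ACC,
provided that the coefficients of $\Delta$ and $M\ge0$ lie in a fixed set
satisfying the DCC.
\item If $J\subset[0,1]$ is finite, then $\LCT_d(\Gamma_r(J))$ contains all of
its positive accumulation points.
\end{enumerate}
\end{thm}

In particular, the number $\lambda$ in Theorem \ref{thm:exact} exists.

\begin{thm}[{\cite[Theorem 1.6]{Nak}, \cite[Theorem 5.6]{HLS}}]\label{thm:polytope}
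Fix $d,r\ge1$ and $b\in\R_{>0}^p$. There is a neighborhood of $b$ in its
rational envelope such that every family in $\cT(d,r)$ which is lc at $b$ is lc
at all points of that neighborhood.
\end{thm}

\begin{lem}\label{lem:closed}
Fix $d,r\ge1$ and $b\in\R_{>0}^p$. There is a neighborhood $W\subset\R^p$ of $b$
such that every family in $\cT(d,r)$ which is lc at some point of $W$ is lc
at $b$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:hmx} (1), there is $\eta\in(0,1)$ such that no threshold
$\lct(V,\Delta_V;\sum b_jD_{V,j})$ lies in $[1-\eta,1)$.
Take $W=\{t\mid t_j>(1-\eta)b_j\text{ for all }j\}$.
\end{proof}

\section{Reduction to bounded dimension}\label{sec:key}

In this section we prove Theorem \ref{thm:reduction}, so we fix $c,r,b$ and
$b'$. Every point of $[b,b')$ has positive coordinates.

\begin{defi}
A function on $\R^p$ is \emph{admissible} if it has the form
\[
\beta(t)=\frac{m-1+\ell(t)}{m},\qquad \ell(t)=\frac{n_0}{r}+\sum_{j=1}^pn_jt_j,
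\]
with $m\in\Z_{>0}$ and $n_0,\dots,n_p\in\Z_{\ge0}$. A sum
$B(t)=\sum\beta_k(t)P_k$ of distinct prime divisors on a normal variety $Y$ is
\emph{admissible} if all $\beta_k$ are admissible and $K_Y+B(t)$ is
$\R$-Cartier for every $t$.
\end{defi}

For $e\in\R_{>0}^p$ we have $\Supp B(t)\subset\Supp B(e)$ for all $t$.
The next lemma is the usual computation of the different; compare
\cite[Lemma 3.2]{Nak}.

\begin{lem}\label{lem:adj}
Let $e\in\R_{>0}^p$.
\begin{enumerate}
\item A finite sum of admissible functions is admissible if its value at $e$ is
at most one.
\item Let $B(t)$ be admissible on a $\Q$-factorial variety $Y$, with $(Y,B(e))$
lc. If $E$ has coefficient identically one in $B(t)$, then the divisor
$B_{E^\nu}(t)$ defined by adjunction is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If at most one summand has $m\ge2$, the sum is admissible with the same $m$.
If two summands have $m\ge2$, then both take the value $1/2$ at $e$ and the
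others vanish at $e$. Hence all the functions $\ell$ are zero, and the sum is
identically one.

(2) We apply \cite[Proposition 16.6]{Kol92} at a codimension one point of $E$.
If $(Y,E)$ is not plt there, then no other component of $B(t)$ passes through the
point, and the coefficient is one. If it is plt, the coefficient is
$\frac{m-1}{m}+\frac1m\sum n_k\beta_k(t)$ with integers $m\ge1$ and $n_k\ge0$.
This is at most one at $e$. So $\sum n_k\beta_k$ is admissible by (1), and then
so is the coefficient.
\end{proof}

\begin{defi}
A \emph{configuration} consists of a projective contraction $Y\to Z$, a closed
point $z\in Z$, an admissible divisor $B(t)$ on $Y$, a point $e\in[b,b')$, and a
divisor $\Theta\ge B(e)$, such that
\[
(Y,\Theta)\text{ is lc},\qquad K_Y+\Theta\sim_{\R,Z}0,\qquad
\coreg_z(Y,\Theta)\le c .
\]
Its dimension is $\dim Y$. It is \emph{local} if $Y=Z$ and $(Y,B(b'))$ is not lc
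at $z$. It is \emph{fibered} if $\dim Y>\dim Z$ and $K_Y+B(b')$ is ample
over $Z$.
\end{defi}

We may always shrink $Z$ around $z$. For a configuration, let
$\pi:(Y_1,\Theta_1)\to(Y,\Theta)$ be a dlt modification and put
$S=\lfloor\Theta_1\rfloor$. After shrinking, every component of $S$ meets the
fiber over $z$. Let $B_1(t)$ have coefficient one along $S$, and agree with the
strict transform of $B(t)$ along all other divisors. Then $B_1(t)$ is admissible
and $B_1(e)\le\Theta_1$. Put
\begin{equation}\label{eq:P}
P:=K_{Y_1}+B_1(b')-\pi^*(K_Y+B(b'))=\sum_{E\subset S}a_E(Y,B(b'))\,E .
\end{equation}

The induction will end in one of the following two situations, for some
$e\in[b,b')$.
\begin{enumerate}
\item[(A)] There is an admissible function $\beta$ with
$\beta(e)\le1<\beta(b')$.
\item[(B)] There are a projective klt pair $(T,\Theta_T)$ with
$1\le\dim T\le c$ and $K_T+\Theta_T\sim_\R0$, and an admissible divisor $B_T(t)$
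such that $B_T(e)\le\Theta_T$ and $K_T+B_T(b')$ is big.
\end{enumerate}

\begin{lem}\label{lem:local}
If there is a local configuration of dimension $n$, then either \textup{(A)}
holds or there is a fibered configuration of dimension $n-1$.
\end{lem}

\begin{proof}
We may assume that $Y$ is affine. If $P$ has a negative coefficient along a
divisor that is not $\pi$-exceptional, then the coefficient of that divisor in
$B(t)$ gives (A). So assume $\pi_*P\ge0$.

\smallskip
\noindent\textbf{Step 1.} We make $-(K_{Y_1}+B_1(b'))$ semi-ample over $Y$.

The divisor $N:=\pi^*(B(b')-B(0))$ is effective. Along a component $E$ of $S$,
the coefficient of $P+N$ is $a_E(Y,B(0))\ge0$. So $P+N$ is effective, and its
support lies in $\Supp\Theta_1$. Choose $\epsilon>0$ with
$\epsilon(P+N)\le\Theta_1$. Then
\[
K_{Y_1}+\Theta_1-\epsilon(P+N)\sim_{\R,Y}-\epsilon(K_{Y_1}+B_1(b')).
\]
As $\pi$ is birational, Theorem \ref{thm:mmp} gives an MMP
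$Y_1\dashrightarrow Y_2$ over $Y$ such that $-(K_{Y_2}+B_2(b'))$ is semi-ample.
Here the subscript $2$ denotes push-forward to $Y_2$. The variety $Y_2$ is
$\Q$-factorial and klt, and $(Y_2,\Theta_2)$ is crepant over $(Y,\Theta)$.

Every step of this MMP is positive for $K_{Y_1}+B_1(b')$. Hence
\begin{equation}\label{eq:down1}
a_v(Y_2,B_2(b'))\le a_v(Y_1,B_1(b'))
\end{equation}
for every quasi-monomial valuation $v$. Moreover, $-P_2$ is nef over $Y$, so
$P_2\ge0$ by the negativity lemma. Therefore
\begin{equation}\label{eq:down2}
a_v(Y_2,B_2(b'))\le a_v(Y,B(b')).
\end{equation}
In particular, $(Y_2,B_2(b'))$ is not lc over $z$.

\smallskip
\noindent\textbf{Step 2.} We move $\Theta_2$ to a threshold, keeping the
coregularity at most $c$.

Fix a log resolution of $(Y_2,\Theta_2)$. Take a general effective
$H\sim_\R-(K_{Y_2}+B_2(b'))$ with coefficients less than one. Its pull-back to
the resolution is its strict transform and is transverse to the other divisors.
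Put
\[
\Theta^u:=(1-u)\Theta_2+u(B_2(b')+H),\qquad 0\le u\le1 .
\]
Then $K_{Y_2}+\Theta^u\sim_{\R,Y}0$. Fix the largest $u$ for which
$(Y_2,\Theta^u)$ is lc over a neighborhood of $z$, and shrink $Y$ to that
neighborhood. We have $u<1$. On the resolution there is a prime divisor $F$,
meeting the fiber over $z$, with
\[
a_F(Y_2,\Theta^u)=0,\qquad a_F(Y_2,B_2(b'))<0 .
\]
Also $\Theta^u\ge B_2(e')$, where $e'=(1-u)e+ub'\in[b,b')$.

Let $v$ be a valuation computing $\coreg_z(Y,\Theta)$. It is monomial along a
stratum of $S$, so $a_v(Y_1,B_1(b'))=0$. Now \eqref{eq:down1} gives
$a_v(Y_2,\Theta^u)\le0$, and equality holds because the pair is lc. Thus
$\coreg_z(Y_2,\Theta^u)\le c$.

\smallskip
\noindent\textbf{Step 3.} We restrict to $F$.

If $F$ is a divisor on $Y_2$, its coefficient in $B_2(t)$ gives (A) at $e'$.
Otherwise apply \cite[Corollary 1.4.3]{BCHM} to the klt pair
$(Y_2,(1-\eta)\Theta^u)$ for small $\eta>0$. We get a projective birational
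morphism $g:Y_3\to Y_2$ from a $\Q$-factorial variety whose only exceptional
divisor is $F$. Since $Y_2$ is $\Q$-factorial, $-F$ is $g$-ample.

Put $B_3(t)=F+g^{-1}_*B_2(t)$ and $\Theta_3=F+g^{-1}_*\Theta^u$. Then
$(Y_3,\Theta_3)$ is crepant over $(Y_2,\Theta^u)$, and
\[
K_{Y_3}+B_3(b')\sim_{\R,Y_2}a_F(Y_2,B_2(b'))\,F
\]
is $g$-ample. Apply Lemma \ref{lem:strata} to $Y_3\to Y$ and $F$, obtaining
$y\in F^\nu$. By Lemma \ref{lem:adj}, adjunction defines a fibered configuration
on the Stein factorization of $F^\nu\to Y_2$, with parameter $e'$ and base point
the image of $y$.
\end{proof}

\begin{lem}\label{lem:fibered}
Suppose that there is a fibered configuration of dimension $n$. Then
\textup{(A)} or \textup{(B)} holds, or there is a local configuration of
dimension $n$, or there is a fibered configuration of dimension $n-1$.
\end{lem}

\begin{proof}
Suppose that $P$ has a negative coefficient along $E\subset S$.
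Lemma \ref{lem:strata} gives $y_1\in E$ with
$\coreg_{y_1}(Y_1,\Theta_1)\le c$. Then $(Y,B(t),e,\Theta)$ is a local
configuration at $\pi(y_1)$.

So assume $P\ge0$. By \eqref{eq:P}, $K_{Y_1}+B_1(b')$ is big over $Z$.
If $S=0$, then $n=\coreg_z(Y,\Theta)\le c$, and a general fiber of $Y_1\to Z$
gives (B).

Let $S\ne0$. We look for a Mori fiber space on which $S$ survives. Run a
$(K_{Y_1}+\Theta_1-S)$-MMP over $Z$ as in Theorem \ref{thm:mmp}. If it ends with
a Mori fiber space, we stop. Otherwise it ends with a $\Q$-factorial klt variety
$Y_2$ on which $-S_2$ is semi-ample over $Z$. Then $S_2$ is vertical over $Z$,
so the contraction $Y_2\to Z_2$ defined by $-S_2$ has $Z_2$ birational to $Z$.
The divisor $B_2(b')-\Theta_2$ is big over $Z_2$ and is supported on $\Theta_2$.
Hence $\Theta_2$ has a horizontal component, and $K_{Y_2}$ is not
pseudo-effective over $Z_2$. We continue with a $K_{Y_2}$-MMP over $Z_2$, which
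ends with a Mori fiber space by \cite[Corollary 1.3.3]{BCHM}.

In both cases let $h:Y_3\to Z_3$ be the resulting Mori fiber space. The transform
of $S$ is non-negative on every extremal ray that we contracted. So it is never
supported on the exceptional divisor of a step, and $S_3\ne0$. The divisor
$K_{Y_3}+B_3(b')$ is big over $Z_3$, hence $h$-ample. The pair $(Y_3,\Theta_3)$
is crepant birational to $(Y,\Theta)$ over $Z$.

Let $E$ be a component of $S_3$. If $\dim E>\dim h(E)$, then
Lemmas \ref{lem:strata} and \ref{lem:adj} give a fibered configuration on the
Stein factorization of $E^\nu\to Z_3$. Otherwise $E$ dominates $Z_3$, and a
general fiber $C$ of $h$ is $\mathbb P^1$. In this case
\[
\deg B_3(e)|_C\le2<\deg B_3(b')|_C ,
\]
and some point of $C$ has coefficient identically one. By
Lemma \ref{lem:adj} (1), the sum of the other coefficients is admissible, and it
gives (A).
\end{proof}

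\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Choose $G$ computing $\acoreg_x(X,B(b))$. Then $e=b$ and $\Theta=B(b)+G$ define
a local configuration. By Lemmas \ref{lem:local} and \ref{lem:fibered} and
induction on the dimension, (A) or (B) holds.

In case (A), write $\beta=(m-1+\ell)/m$. Then $\ell(e)\le1<\ell(b')$, and we
take $V=\Af^1$ and $B_V(t)=\ell(t)\cdot\{0\}$.

In case (B), take $T$ of least dimension. Pass to a small $\Q$-factorialization
and run a $K_T$-MMP. It ends with a Mori fiber space because $\Theta_T\ne0$.
A general fiber again satisfies (B), so the base is a point. Thus we may assume
that $T$ is a $\Q$-factorial klt Fano variety of Picard number one.

Write $B_T(t)=\sum_k\frac{m_k-1+\ell_k(t)}{m_k}P_k$. Choose an ample
$\Q$-divisor $H$ such that $H-\sum\frac1{m_k}P_k$ is integral, and let
\[
V=\Spec\bigoplus_{i\ge0}H^0(T,\cO_T(\lfloor iH\rfloor)).
\]
We use the standard properties of such cones \cite[Sections 3.1 and 9.3]{Kol13}.
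Let $o$ be the vertex and $\rho:V\setminus\{o\}\to T$ the projection. Then
$\rho^*P_k=m_kQ_k$ with $Q_k$ prime. Put $B_V(t)=\sum\ell_k(t)Q_k$, so that
\[
K_V+B_V(t)=\rho^*(K_T+B_T(t))\quad\text{on }V\setminus\{o\}.
\]
Every Weil divisor on $T$ is $\Q$-linearly equivalent to a multiple of $H$.
Hence $K_V$ and the $Q_k$ are $\Q$-Cartier, and $(V,B_V(t))\in\cT(c+1,r)$.

The grading defines a divisor over $o$. Its log discrepancy is the number
$\mu(t)$ with $-(K_T+B_T(t))\equiv\mu(t)H$. The pair $(V,B_V(t))$ is lc exactly
when $(T,B_T(t))$ is lc and $\mu(t)\ge0$. Both conditions hold at $e$, whereas
$\mu(b')<0$.
\end{proof}

\begin{rmk}\label{rmk:exact}
In both cases $V$ is the spectrum of a positively graded ring, $B_V(t)$ is
$\mathbb G_m$-invariant, and the divisor defined by the grading has log
discrepancy $\mu(b')<0$.

Suppose in addition that we can take $G=0$, and that some divisor $F_0$ with
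$x\in\mathrm{c}_X(F_0)$ satisfies
$a_{F_0}(X,B(b))=0>a_{F_0}(X,B(b'))$. \emph{Then the proof gives $e=b$ and
$\mu(b)=0$.} Indeed, applying \eqref{eq:down2} to $F_0$ shows that $u=0$ in
Lemma \ref{lem:local}. Each local configuration produced by
Lemma \ref{lem:fibered} again has such a divisor, namely $E$. So the equalities
$e=b$ and $\Theta=B(b)$ hold throughout. We end with $\beta(b)=1$ in case (A),
and with $\Theta_T=B_T(b)$ in case (B).
\end{rmk}

\section{Perturbation of exponents}\label{sec:perturb}

For ideals $\fa_1,\dots,\fa_p$ and $t\in\R_{\ge0}^p$, write
$\fa^t=\prod\fa_j^{t_j}$.

\begin{lem}\label{lem:ideal}
Let $(x\in X,\Delta,\fa^b)\in\cP(c,r)$ with $b\in\R_{>0}^p$, and let
$l\ge\max_jb_j$ be an integer.
\begin{enumerate}
\item If $b'\in\R_{\ge0}^p$ and $(X,\Delta,\fa^{b'})$ is not lc at $x$, then
some family in $\cT(c+1,r)$ is lc at $e/l$ for some $e\in[b,b')$ and is not lc
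at $b'/l$.
\item The germ remains in $\cP(c,r)$ if some factors of $\fa^b$ are deleted.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X$ is affine. Choose $G$ computing the absolute
coregularity, and a log resolution of $(X,\Delta+G,\fa^b)$. Let $D_j$ be the sum
of the divisors of $l$ general elements of $\fa_j$. On the resolution, their
moving parts are transverse to each other and to the remaining divisors.
Since $b_j/l\le1$, we may replace any factors $\fa_j^{b_j}$ by the divisors
$\frac{b_j}{l}D_j$. The triple with boundary $\Delta+G$ stays lc, and its strata
remain strata. This proves (2).

Since $\ord_ED_j\ge l\ord_E\fa_j$ for every $E$, in (1) the pair
$(X,\Delta+\sum\frac{b'_j}{l}D_j)$ is not lc at $x$. Now apply
Theorem \ref{thm:reduction} to $b/l$ and $b'/l$.
\end{proof}

\begin{thm}\label{thm:perturb}
Fix $c$, $r$ and $b\in\R_{>0}^p$. There is a neighborhood $U$ of $b$ in its
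rational envelope with the following property. If
$(x\in X,\Delta,\fa^b)\in\cP(c,r)$, then $(X,\Delta,\fa^t)$ is lc at $x$ for all
$t\in U$.
\end{thm}

\begin{proof}
Fix an integer $l\ge\max_jb_j$. Choose $U$ convex and so small that $U/l$ lies
in the neighborhoods of $b/l$ given by Theorem \ref{thm:polytope} and
Lemma \ref{lem:closed} for $d=c+1$. Suppose that the triple is not lc at $x$ for
some $t\in U$. By Lemma \ref{lem:ideal}, some family in $\cT(c+1,r)$ is lc at a
point of $U/l$ and is not lc at $t/l$. By Lemma \ref{lem:closed} it is lc at
$b/l$, which contradicts Theorem \ref{thm:polytope}.
\end{proof}

\begin{thm}\label{thm:perturb2}
Let $c,r,I$ be as in Theorem \ref{thm:dcc} \textup{(1)}. There are a finite set
$I_0\subset I$ and $\delta>0$ with the following property. If
$(x\in X,\Delta,\prod_j\fa_j^{b_j})\in\cP(c,r)$ and all $b_j\in I\setminus\{0\}$,
then
\[
\Big(X,\ \Delta,\ \prod_{b_j\in I_0}\fa_j^{b_j}
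\prod_{b_j\notin I_0}\fa_j^{b_j+\delta}\Big)
\]
is lc at $x$.
\end{thm}

\begin{proof}
The set $I$ is countable, so it is an increasing union of finite sets $I_i$.
Suppose that the assertion fails for $(I_i,1/i)$ for every $i$. We apply
Lemma \ref{lem:ideal} (1) with $l=1$, noting that decreasing coefficients
preserves log canonicity in $\cT(c+1,r)$. We obtain families in $\cT(c+1,r)$ and
numbers $b_{ij}\in I\setminus\{0\}$ such that
\[
\Big(V_i,\ \Delta_i+\sum_jb_{ij}D_{ij}\Big)
\]
is lc, but is not lc at some point $v_i$ after adding
$\frac1i\sum_{b_{ij}\notin I_i}D_{ij}$.

Shrink $V_i$ and discard the $D_{ij}$ not containing $v_i$. Then
$\sum_jb_{ij}\le c+1$ by \cite[Theorem 18.22]{Kol92}, so the number $p$ of
indices $j$ is bounded. After passing to a subsequence, $p$ and
$J=\{j\mid b_{ij}\notin I_i\}$ are independent of $i$, and
$b_{ij}\to b_j\in\bar I$ with $b_j>0$. The set $J$ is non-empty, and $b_j$ is an
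accumulation point of $I$ for each $j\in J$.

By Lemma \ref{lem:closed}, $(V_i,\Delta_i+\sum b_jD_{ij})$ is lc for large $i$.
By the DCC we may assume $b_{ij}\le b_j$. So this pair is not lc after adding
$\frac1i\sum_{j\in J}D_{ij}$. By convexity, it is not lc after adding
$\frac piD_{ij}$ for some $j\in J$, and we may assume $j=1$ for all $i$. Hence
\[
b_1\le\lct\Big(V_i,\Delta_i+\sum_{j\ge2}b_jD_{ij};\,D_{i1}\Big)<b_1+\frac pi .
\]
By Theorem \ref{thm:hmx} (2), the accumulation point $b_1$ belongs to the set
$\LCT_{c+1}(\Gamma_r(\{b_2,\dots,b_p\}))$. This contradicts the hypothesis.
\end{proof}

\section{Proof of main theorem and corollaries}\label{sec:main}

The passage from perturbation to discreteness follows \cite{Kaw,Nak}.
For the formulation with monoids, compare \cite[Lemma 4.4]{Han}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b_1,\dots,b_p$ be the non-zero elements of $I$. Multiplying together the
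ideals with equal exponents, we write each $\R$-ideal as $\fa^b$. Put
$\rho=\dim_\Q\Span_\Q(I\cup\{1\})$. The rational envelope of $b$ has dimension
$\rho-1$. So the set $U$ of Theorem \ref{thm:perturb} contains rational points
$t^1,\dots,t^\rho$ with $b=\sum\lambda_it^i$, where $\lambda_i>0$ and
$\sum\lambda_i=1$. Choose a multiple $q$ of $r$ with all $qt^i$ integral.

Let $(x\in X,\Delta,\fa^b)\in\cP(c,r)$ and $x\in\mathrm{c}_X(E)$. Each
$a_E(X,\Delta,\fa^{t^i})$ is non-negative and lies in $\frac1q\Z$. Therefore
\[
a_E(X,\Delta,\fa^b)=\sum_i\lambda_i\,a_E(X,\Delta,\fa^{t^i})
\in\sum_{i=1}^\rho\frac{\lambda_i}{q}\Z_{\ge0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dcc} \textup{(1)}]
Take $I_0$ and $\delta$ from Theorem \ref{thm:perturb2}. Let
$(x\in X,\Delta,\fa)\in\cP(c,r)$ with $\fa=\prod\fa_j^{b_j}$ and
$b_j\in I\setminus\{0\}$. Suppose that $x\in\mathrm{c}_X(E)$ and
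$a_E(X,\Delta,\fa)\le a$. Put $m_j=\ord_E\fa_j$ and
$\fa'=\prod_{b_j\in I_0}\fa_j^{b_j}$. Then $\sum_{b_j\notin I_0}m_j\le a/\delta$,
and
\[
a_E(X,\Delta,\fa)=a_E(X,\Delta,\fa')-\sum_{b_j\notin I_0}m_jb_j .
\]
By Lemma \ref{lem:ideal} (2), the first term lies in
$\cB(c,r,I_0)\cap[0,a+a/\delta]$, which is finite by Theorem \ref{thm:main}.
The subtracted term is a sum of at most $a/\delta$ elements of $I$, so it lies
in a fixed set satisfying the DCC.
\end{proof}

The examples for the remaining statements are built from graded models of
thresholds.

\begin{lem}\label{lem:model}
Let $J\subset[0,1]$ and $0<b_1\in\LCT_{c+1}(\Gamma_r(J))$. Then there are
positive numbers $b_2,\dots,b_p\in J$, a normal variety $V=\Spec R$ of dimension
at most $c+1$ with $R$ positively graded, a $\mathbb G_m$-invariant divisor
$\Delta_V\ge0$, and homogeneous elements $f_j\in R$ of degrees $d_j>0$, such
that:
\begin{enumerate}
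\item $(V,\Delta_V+\sum b_j\divi f_j)$ is lc, and the divisor $E_0$ defined by
the grading has log discrepancy zero;
\item $\cO_V(r(K_V+\Delta_V))$ is generated by a homogeneous rational
$r$-canonical form $\sigma$.
\end{enumerate}
In particular, $r\sum b_jd_j=\deg\sigma$ is an integer.
\end{lem}

\begin{proof}
Write $b_1=\lct(X,\Delta_0;M)$. Since $b_1>0$, the divisor $M$ contains no lc
center of $(X,\Delta_0)$. So its pull-back to a dlt modification of
$(X,\Delta_0)$ is its strict transform, and we may assume that $X$ is
$\Q$-factorial. Write $\Delta_0+b_1M=\Delta+\sum b_jD_j$ with $D_1=M$ and
$r\Delta$ integral. Let $F_0$ compute the threshold, and take
$x\in\mathrm{c}_X(F_0)$. The coregularity at $x$ is at most $\dim X-1\le c$.

Apply Remark \ref{rmk:exact} with $b'=b+(1,0,\dots,0)$. We get a graded family
that is lc at $b$. The divisor defined by the grading has log discrepancy zero
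at $b$ and has positive order on $D_{V,1}$. Discard the zero divisors $D_{V,j}$.

Now take successively the index one covers of the $D_{V,j}$ and of
$r(K_V+\Delta_V)$, using homogeneous local equations. These covers are
\'etale in codimension one and are again positively graded. Normalize the
grading so that the degrees generate $\Z$. Then (1) and (2) hold. The last
assertion follows from $a_{E_0}(V,\Delta_V)=\frac1r\deg\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
The first assertion is Theorem \ref{thm:dcc} (1) with $c=d-1$.
The second follows from the last assertion of Lemma \ref{lem:model}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dcc} \textup{(2)}]
Let $b_1\in\LCT_{c+1}(\Gamma_r(\bar I))$ be an accumulation point of $I$. It is
positive by the DCC, so we may apply Lemma \ref{lem:model} with $J=\bar I$.
For $k\ge1$, let
\[
X_k=\{y_{j,1}y_{j,2}\cdots y_{j,kd_j}=f_j\ \text{ for } 1\le j\le p\}
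\subset V\times\Af^{k\sum d_j}.
\]
Let $x\in X_k$ be the point over the vertex where all $y_{j,l}$ vanish.
The projection $X_k\to V$ is flat and Gorenstein, with reduced fibers and with a
torus as generic fiber. Hence $X_k$ is a normal variety. If $\Delta_k$ is the
pull-back of $\Delta_V$, then $r(K_{X_k}+\Delta_k)$ is Cartier.

Put $\Theta=\Delta_k+\sum b_j\divi f_j$. Base change $X_k$ to a log resolution
of $(V,\Delta_V+\sum b_j\divi f_j)$ on which $E_0$ appears. There the $f_j$ are
locally monomials times units. So the base change is toroidal, and its toroidal
boundary is the pull-back of the reduced simple normal crossing divisor.
This shows that $(X_k,\Theta)$ is lc.

Let $u$ be a local equation of $E_0$ at its generic point. There, the crepant
pull-back of $\Theta$ is the whole toroidal boundary $\divi u$. The stratum on
which $u$ and all $y_{j,l}$ vanish has dimension $\dim V-1\le c$ and maps to
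$x$. Hence $\coreg_x(X_k,\Theta)\le c$. Giving $u$ weight $k$ and each $y_{j,l}$
weight one defines a toroidal divisor $E_k$ with center $x$. It satisfies
$a_{E_k}(X_k,\Theta)=0$ and $\ord_{E_k}f_j=kd_j$.

By the DCC, there are $b_{ij}\in I$ with $b_{ij}\le b_j$, $b_{ij}\to b_j$ and
$b_{i1}<b_1$. Put
\[
\fa_i=\prod_j(f_j)^{b_{ij}},\qquad \theta_i=\sum_j(b_j-b_{ij})d_j>0 .
\]
Taking $G=\sum(b_j-b_{ij})\divi f_j$, we see that
$(x\in X_k,\Delta_k,\fa_i)\in\cP(c,r)$. The equations of $X_k$ show that every
divisor $E$ with center $x$ has $\ord_Ef_j\ge kd_j$. Thus
\[
a_E(X_k,\Delta_k,\fa_i)=a_E(X_k,\Theta)+\sum_j(b_j-b_{ij})\ord_Ef_j\ge k\theta_i,
\]
with equality for $E=E_k$. So $k\theta_i\in\cA(c,r,I)$ for all $k$ and $i$.
Since $\theta_i\to0$, these numbers are dense in $[0,\infty)$.
\end{proof}

For Theorem \ref{thm:exact} we need to turn a fractional grading into a divisor.

\begin{lem}\label{lem:realize}
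Let $Y=\Spec R$ be a normal variety with $R$ graded by $\frac1q\Z_{\ge0}$.
Let $y$ be a closed point fixed by the corresponding $\mathbb G_m$-action.
Let $f_j\in R$ be homogeneous of degree $m_j\in\Z$, and put
$\fa=\prod(f_j)^{b_j}$ with $b_j\in I$. Let $\Delta_Y$ and $G$ be effective
invariant divisors, with $G$ $\R$-Cartier. Suppose that:
\begin{enumerate}
\item $\cO_Y(r(K_Y+\Delta_Y))$ is invertible, generated by a homogeneous form
$\sigma$ of degree $rA\in\Z$, and $r\Delta_Y$ is integral;
\item $(Y,\Delta_Y+G,\fa)$ is lc and has coregularity at most $c$ at $y$.
\end{enumerate}
Then $A-\sum m_jb_j\in\cB(c,r,I)$.
\end{lem}

\begin{proof}
Let $z$ be a new variable of degree one. Let $X=(Y\times\Af^1)/\mu_q$ be the
spectrum of the subring of $R[z]$ spanned by the elements of integral degree.
Let $x$ be the image of $(y,0)$. The ramification formula gives an effective
$\Delta$ such that $K_X+\Delta$ pulls back to
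$K_{Y\times\Af^1}+\Delta_Y\times\Af^1+\divi z$.

The $f_j$ and the form $\sigma\wedge(dz/z)^{\otimes r}$ have integral degrees, so
they descend to $X$. In particular, $r(K_X+\Delta)\sim0$. The divisor $G$
descends as an $\R$-Cartier divisor. Finite crepant morphisms preserve log
canonicity, and they preserve the rational ranks of valuations. Hence
$(x\in X,\Delta,\fa)\in\cP(c,r)$.

The function field of $X$ is $K(z)$, where $K$ is the subfield of degree zero.
Let $E$ be the divisor given by the $z$-adic valuation. Its center is the fixed
locus, which contains $x$. Comparing degrees, we get $\ord_Ef_j=m_j$ and
$a_E(X,\Delta)=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
(1) Let $Q$ be the set of $t\in\R_{\ge0}^p$ with $n\cdot t\le k/r$ for all the
generators $(k/r,n)$ of $\Sigma$. Let $(x\in X,\Delta,\fa^b)\in\cP(0,r)$.
We claim that $(X,\Delta,\fa^t)$ is lc at $x$ for all $t\in Q$.

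If not, Lemma \ref{lem:ideal} with $l=1$ gives a family on a curve which is lc
at some $e\in[b,t)$ and is not lc at $t$. So there are $n\in\Z^p_{\ge0}$ and
$k\in\{0,\dots,r\}$ with $n\cdot e\le k/r<n\cdot t$. By linearity
$n\cdot b\le k/r$, which contradicts $t\in Q$.

Now let $x\in\mathrm{c}_X(E)$, and put $A=a_E(X,\Delta)$ and $m_j=\ord_E\fa_j$.
By the claim, $A\ge m\cdot t$ on $Q$. By Farkas' lemma, there is
$(A',m')\in\Sigma$ with $A'\le A$ and $m'_j\ge m_j$ for all $j$. The set of
generators contains $(1,0)$ and is stable under replacing an entry of $n$ by
zero. Hence $(A,m)\in\Sigma$.

Conversely, write a point of $\Sigma\cap(\frac1r\Z\times\Z^p)$ as
$(A,m)=\sum_{i=1}^Nw_i(k_i/r,n_i)$, using generators and $w_i\in\Q_{\ge0}$.
On $Y=\Af^N$ put
\[
\deg x_i=w_i,\quad \Delta_Y=\sum\Big(1-\frac{k_i}r\Big)\divi x_i,\quad
f_j=\prod_ix_i^{n_{ij}},
\]
and $G=\sum(k_i/r-n_i\cdot b)\divi x_i$. Then $\Delta_Y+G+\sum b_j\divi f_j$ is
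the toric boundary. The form
$\prod x_i^{k_i}\,(\bigwedge dx_i/x_i)^{\otimes r}$ generates
$\cO_Y(r(K_Y+\Delta_Y))$ and has degree $rA$. So Lemma \ref{lem:realize}
applies.

(2) Let $(x\in X,\Delta,\fa_1^\alpha)\in\cP(c,r)$. If $(X,\Delta,\fa_1^\lambda)$
were not lc at $x$, Lemma \ref{lem:ideal} with $l=1$ would give an element of
$\LCT_{c+1}(\Gamma_r(\emptyset))$ in $[\alpha,\lambda)$. So
$a_E(X,\Delta)\ge\lambda\ord_E\fa_1$ whenever $x\in\mathrm{c}_X(E)$. This proves
one inclusion.

Conversely, let $A\in\frac1r\Z$ and $m\in\Z_{\ge0}$ satisfy $A\ge m\lambda$.
Apply Lemma \ref{lem:model} with $J=\emptyset$ and $b_1=\lambda$. Then $p=1$ and
$\lambda$ is rational. Multiply the grading of $V$ by $m/d_1$, so that
$\deg f_1=m$ and $\deg\sigma=rm\lambda$. Let $Y=V\times\Af^1$, with coordinate
$w$ of degree $r(A-m\lambda)$. Put
\[
\Delta_Y=\Delta_V\times\Af^1+\Big(1-\frac1r\Big)\divi w,\qquad
G=(\lambda-\alpha)\divi f_1+\frac1r\divi w .
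\]
The generator $w\,\sigma\wedge(dw/w)^{\otimes r}$ has degree $rA$. For
$(Y,\Delta_Y+G,(f_1)^\alpha)$, the divisors $E_0\times\Af^1$ and $\divi w$ have
log discrepancy zero, and they meet in a stratum of dimension $\dim V-1\le c$.
Lemma \ref{lem:realize} now gives $A-m\alpha\in\cB(c,r,\{\alpha\})$.
\end{proof}

\end{document}
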